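\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\SBDW}{\mathsf{SBDW}}

\begin{document}

\title{Permutahedron Triangulations via a Sum over Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Sherman-Bennett, and Williams showed that each standard Coxeter element of a finite Coxeter group $W$ determines a triangulation of the $W$-permutahedron by Bruhat chains. Their proof uses total stability for Dynkin quivers, a deformation of the base point, and folding. We give a short proof that uses only textbook facts about Coxeter groups and treats all types and all base points at once. It rests on an explicit height function, so it also shows that the triangulation is always regular.
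\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prelude}
The braid group of a finite Coxeter group has two well-known classifying spaces. One is built from the permutahedron \cite{Salvetti}, and the other from factorizations of a Coxeter element into reflections \cite{Bessis,BW}. To compare them, Brady--Delucchi--Watt \cite{BDW} and Defant--Sherman-Bennett--Williams \cite{DSW} cut the permutahedron into simplices labeled by such factorizations. This article gives an elementary proof that those simplices fit together.

Let $(W,S)$ be a finite Coxeter system of rank $r\geq1$, acting as a reflection group on an $r$-dimensional Euclidean space $V$. We scale every root $\beta$ so that $\langle\beta,\beta\rangle=2$. Write $\Phi^+$ for the positive roots, $(\alpha_s)_{s\in S}$ for the simple roots, and $(\omega_s)_{s\in S}$ for the basis dual to the simple roots. Fix a point $y$ in the base region $\BB=\{a\in V:\langle a,\alpha_s\rangle>0\text{ for all }s\in S\}$. The \emph{$W$-permutahedron} is $\Perm_y=\conv(Wy)$. The points $wy$ are distinct and lie on a sphere, so they are all vertices.

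\subsection{Triangulating the permutahedron using a sum over inversions}
Fix an ordering $\cc=(s_1,\ldots,s_r)$ of $S$, and let $c=s_1\cdots s_r$ be the corresponding standard Coxeter element. We write $\ell$ for length, $\leq$ for Bruhat order, and $\lessdot$ for its cover relation. Let $W_c^+=\{u\in W:\ell(uc)=\ell(u)+r\}$.

\begin{definition}
A \emph{$c$-chain} is a chain $\sigma=(u_0\lessdot u_1\lessdot\cdots\lessdot u_r)$ with $u_r=u_0c$. Equivalently, it is a maximal chain of an interval $[u,uc]$ with $u\in W_c^+$. Put $\nabla_\sigma=\conv\{u_0y,\ldots,u_ry\}$, and let $\SBDW_y(W,c)$ be the set of all the polytopes $\nabla_\sigma$.
\end{definition}

Call a function $\xi\colon S\to\mathbb Z$ \emph{adapted} to $\cc$ if $\xi(s_j)=\xi(s_i)+1$ whenever $i<j$ and $s_is_j\neq s_js_i$. One exists because the Coxeter graph of $W$ is a forest. Fix such a $\xi$, and for $w\in W$ define
\begin{equation}\label{eq:f}
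f(w)=\sum_{s\in S}\xi(s)\langle y,w\omega_s\rangle\langle y,\alpha_s\rangle-\sum_{\substack{\beta\in\Phi^+\\ w\beta\notin\Phi^+}}\langle y,w\beta\rangle\langle y,\beta\rangle,
\qquad \tau(w)=\langle y,wy\rangle.
\end{equation}

\begin{theorem}\label{thm:main}
For every finite Coxeter group $W$, every standard Coxeter element $c$, and every $y\in\BB$, the set $\SBDW_y(W,c)$ is a triangulation of $\Perm_y$. Moreover, it is regular: it is induced by the heights $f(w)-\epsilon\,\tau(w)^2$ for all sufficiently small $\epsilon>0$.
\end{theorem}

The first assertion is \cite[Theorem~1.5]{DSW}. The idea of our proof is as follows. One passes from a $c$-chain to a neighbor either by changing a middle entry or by dropping an entry at one end and adding one at the other. The function $f$ is flat across moves of the first kind and bends upward across moves of the second kind. The term $-\epsilon\tau^2$ supplies the missing bend. Both properties of $f$ come from a single identity, which describes what happens when $s_1$ is moved to the end of $\cc$.

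\begin{example}
Let $W=\mathfrak S_3$ and $c=s_1s_2$. Take $\xi(s_1)=0$, $\xi(s_2)=1$, and $y=\alpha_{s_1}+\alpha_{s_2}$. Writing $wy=y-a\alpha_{s_1}-b\alpha_{s_2}$, we find:
\[
\begin{array}{c|cccccc}
w&e&s_1&s_2&s_1s_2&s_2s_1&s_2s_1s_2\\ \hline
(a,b)&(0,0)&(1,0)&(0,1)&(2,1)&(1,2)&(2,2)\\
f(w)&1&2&1&3&4&5
\end{array}
\]
Thus $f=\max(a+1,\,a+2b-1)$. This function folds the hexagon into two quadrilaterals, labeled by $[e,c]$ and $[s_2,s_2c]$. The term $-\epsilon\tau^2$ folds each of them into two triangles.
\end{example}

\subsection{Past and present work}

\subsubsection{Earlier proofs}
The proof in \cite{DSW} has three stages. For simply-laced $W$, a theorem of Chang--Qiu--Zhang \cite{CQZ} on totally stable stability functions supplies a special base point and a height function. Its convexity is checked with Auslander--Reiten translation and Coxeter-sorting orders. A deformation theorem, applied further in \cite{BDS}, then carries the triangulation to other base points. Finally, folding handles the remaining types. Since \eqref{eq:f} works for every $W$ and $y$, we need none of these tools.

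Brady, Delucchi, and Watt \cite{BDW} give a different proof for irreducible $W$, bipartite $c$, and one preferred base point. They determine how the simplices meet one another and the boundary, and then verify triangulation criteria from \cite{DRS}.

\subsubsection{Bruhat interval polytopes}
For Weyl groups, Knutson, Sanchez, and Sherman-Bennett \cite{KSS} degenerate the permutahedral variety to show that the polytopes $\conv([u,uc]y)$ with $u\in W_c^+$ subdivide $\Perm_y$. They prove that this subdivision is regular in types $A$, $B$, and $C$. It is remarked in \cite{DSW} that their heights can be adjusted to induce $\SBDW_y(W,c)$ in those types. To our knowledge, regularity in full generality is new, both for the triangulation and for the coarser subdivision (Corollary~\ref{cor:BIP}).

\subsubsection{Borrowed ideas}
We keep from \cite{DSW} the plan of matching facets and checking convexity across them, with a small concave term to break ties. Our Lemmas~\ref{lem:cross}, \ref{lem:simplex}, and~\ref{lem:neighbors} correspond to their Lemma~2.14, Lemma~4.1, and Proposition~4.2; the first two rest on observations of Dyer \cite{Dyer} and Carter \cite{Carter}. Proposition~\ref{prop:local} is a form of the usual local criterion for regularity (\cite[Theorem~2.3.20]{DRS}, \cite[Proposition~3.2]{DSW}), proved here by a monotonicity argument of the kind used in \cite{Edelsbrunner}. We prove all four statements from scratch.

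The Demazure product is used in \cite{KSS} to describe subintervals of $[u,uc]$. Adapted functions are standard in the study of Dynkin quivers (see, e.g., \cite{HL}), and induction by rotating a Coxeter word is familiar from \cite{BGP,Reading}. The second sum in \eqref{eq:f} was suggested by formulas that evaluate flag minors in terms of products of roots \cite{Casbi}. The new ingredients are the function $f$ and its analysis in Sections~\ref{sec:height} and~\ref{sec:regular}.

\subsection{Outline}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:subdiv} proves the local criterion. Section~\ref{sec:triang} proves Theorem~\ref{thm:main}. Section~\ref{sec:BIP}, which is not needed for that theorem, treats Bruhat interval polytopes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter combinatorics}
For a reflection $t\in W$, let $\beta_t$ be its positive root, so that $ta=a-\langle a,\beta_t\rangle\beta_t$ for $a\in V$. For $x\in W$ and $s\in S$, let $x*s$ be the larger of $x$ and $xs$. Besides the fact that the Coxeter graph is a forest, we use the following standard results.
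\begin{enumerate}
\item[(F1)] Each $s\in S$ permutes $\Phi^+\setminus\{\alpha_s\}$ \cite[Section~1.4]{Humphreys}.
\item[(F2)] The element $c$ fixes no nonzero vector \cite[Section~3.16]{Humphreys}.
\item[(F3)] For a reflection $t$, we have $x<xt$ if $x\beta_t\in\Phi^+$, and $xt<x$ otherwise \cite[Section~5.7]{Humphreys}.
\item[(F4)] (Lifting property.) If $x\leq z$ and $s\in S$, then $x*s\leq z*s$ \cite[Section~5.9]{Humphreys}.
\item[(F5)] A Bruhat interval of length $2$ has exactly two middle elements \cite[Lemma~2.7.3]{BB}.
\item[(F6)] The long element $w_\circ$ is the only $x$ with $xs<x$ for all $s\in S$, and the map $x\mapsto w_\circ x$ reverses Bruhat order \cite[Section~2.3]{BB}.
\end{enumerate}

\subsection{Bruhat order}
Define the \emph{Demazure product} $x*\cc=(\cdots(x*s_1)*\cdots)*s_r$. We say it \emph{skips} $s_i$ if the $i$th step changes nothing. No letter is skipped if and only if $x\in W_c^+$, and then $x*\cc=xc$. Hence (F4) gives
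\begin{equation}\label{eq:demazure}
uc\leq x*\cc\qquad\text{whenever }u\in W_c^+\text{ and }u\leq x.
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $x\in W$ and $s\in S$.
\begin{enumerate}
\item[(a)] If $x<z$, then $\tau(x)>\tau(z)$.
\item[(b)] If $x*\cc$ skips $s$, then $z\omega_s=x\omega_s$ for all $z\in[x,x*\cc]$.
\item[(c)] The points $zy$ with $z\omega_s=x\omega_s$ lie in a common supporting hyperplane of $\Perm_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cover $w\lessdot wt$ and $a\in V$, we have
\[\langle y,wa\rangle-\langle y,wta\rangle=\langle y,w\beta_t\rangle\langle a,\beta_t\rangle,\]
and $\langle y,w\beta_t\rangle>0$ by (F3). Taking $a=y$ proves (a). Taking $a=\omega_s$ shows that $\langle y,w\omega_s\rangle$ weakly decreases along each cover, and strictly decreases unless the vector $w\omega_s$ is unchanged. If $x*\cc$ skips $s$, then $(x*\cc)\omega_s=x\omega_s$, because the other simple reflections fix $\omega_s$. This proves (b). Finally, for every $z\in W$ we have $e\leq z^{-1}x$, so $\langle zy,x\omega_s\rangle=\langle y,z^{-1}x\omega_s\rangle\leq\langle y,\omega_s\rangle$. Equality holds if $z\omega_s=x\omega_s$, which proves (c).
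\end{proof}

\begin{lemma}\label{lem:cross}
Suppose $v\lessdot x\lessdot w$ and $v\lessdot z\lessdot w$ with $x\neq z$. Then the segment from $vy$ to $wy$ meets the open segment from $xy$ to $zy$.
\end{lemma}

\begin{proof}
We have two factorizations $wv^{-1}=(wx^{-1})(xv^{-1})=(wz^{-1})(zv^{-1})$ into a pair of distinct reflections. The roots of either pair span the orthogonal complement of the fixed space of $wv^{-1}$. So the four roots lie in one plane, and the four reflections generate a dihedral group $W'$. The orbit $W'vy$ lies on a circle, with one point between each two consecutive mirrors of $W'$. It is therefore the vertex set of a convex polygon in which adjacent vertices differ by a reflection.

Label the vertices by $W'v$. Adjacent labels are comparable, and by Lemma~\ref{lem:monotone}(a) the linear function $\langle y,\cdot\rangle$ is strictly smaller at the larger label. This function is monotone on each of the two boundary paths from its maximum to its minimum, so both paths are Bruhat chains. As $x$ and $z$ have equal length, they are interior vertices of different paths. Removing them leaves two arcs, one with labels shorter than $x$ and one with labels longer than $x$. Thus $v$ and $w$ lie on different arcs, and the two diagonals cross.
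\end{proof}

\section{A Result about Subdivisions}\label{sec:subdiv}

Let $P\subseteq V$ be an $r$-dimensional polytope, and let $\Theta$ be a nonempty set of $r$-simplices whose vertices are vertices of $P$. We call $\Theta$ a \emph{triangulation} if its members cover $P$ and any two of them meet in a common face, possibly empty. Given a real function $h$ on the vertices of $P$ and $\nabla\in\Theta$, let $h_\nabla$ be the affine function on $V$ that agrees with $h$ at the vertices of $\nabla$. A triangulation is \emph{regular}, \emph{induced by $h$}, if $h_\nabla(v)<h(v)$ for each $\nabla\in\Theta$ and each vertex $v$ of $P$ outside $\nabla$.

\begin{proposition}\label{prop:local}
Suppose that for each $\nabla\in\Theta$ and each vertex $v$ of $\nabla$, the facet of $\nabla$ opposite $v$ either lies in a supporting hyperplane of $P$ or is a facet of some $\nabla'\in\Theta$ with $h_{\nabla'}(v)<h(v)$. Then $\Theta$ is a regular triangulation of $P$, induced by $h$.
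\end{proposition}

\begin{proof}
Let $M=\max_{\nabla\in\Theta}h_\nabla$. We claim that
\begin{equation}\label{eq:cell}
\nabla=\{p\in P:h_\nabla(p)=M(p)\}\qquad\text{for all }\nabla\in\Theta.
\end{equation}
If $p\in P\setminus\nabla$, then the hyperplane of some facet of $\nabla$ strictly separates $p$ from the opposite vertex $v$. This hyperplane does not support $P$, so the hypothesis provides a simplex $\nabla'$. The affine function $h_{\nabla'}-h_\nabla$ vanishes on the hyperplane and is negative at $v$, so it is positive at $p$. Hence $h_\nabla(p)<M(p)$. This proves the inclusion $\supseteq$. Since the maximum is attained at each point, it also shows that $\Theta$ covers $P$.

If $v$ is a vertex of $P$, a simplex attaining $M(v)$ therefore contains $v$, necessarily as a vertex. So $M(v)=h(v)$. The nonnegative convex function $M-h_\nabla$ thus vanishes at the vertices of $\nabla$, and hence on all of $\nabla$. This proves \eqref{eq:cell}.

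Now let $\nabla,\nabla'\in\Theta$ be arbitrary. By \eqref{eq:cell}, the affine function $h_\nabla-h_{\nabla'}$ is nonnegative on $\nabla$, and its zero set there is $\nabla\cap\nabla'$. So this intersection is a face of $\nabla$, and likewise of $\nabla'$. Regularity follows from \eqref{eq:cell} and the equality $M(v)=h(v)$.
\end{proof}

\section{Triangulating the Permutahedron}\label{sec:triang}

\subsection{SBDW simplices and their neighbors}

\begin{lemma}\label{lem:simplex}
For each $c$-chain $\sigma=(u_0,\ldots,u_r)$, the polytope $\nabla_\sigma$ is an $r$-simplex.
\end{lemma}

\begin{proof}
The vector $u_iy-u_{i-1}y$ is a nonzero multiple of the root of the reflection $p_i=u_iu_{i-1}^{-1}$. A vector orthogonal to these $r$ roots is fixed by $p_r\cdots p_1=u_0cu_0^{-1}$, so it is zero by (F2).
\end{proof}

Two $c$-chains are related by a \emph{diamond move} if they differ in just one position $i$, where $0<i<r$. They are related by a \emph{shift} if, in some order, they have the form $(u_0,\ldots,u_r)$ and $(u_1,\ldots,u_{r+1})$. In either case we call them \emph{neighbors}. This relation is symmetric.

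\begin{lemma}\label{lem:neighbors}
Let $\sigma=(u_0,\ldots,u_r)$ be a $c$-chain, and let $0\leq i\leq r$. Either the points $u_jy$ with $j\neq i$ lie in a supporting hyperplane of $\Perm_y$, or some neighbor of $\sigma$ contains all $u_j$ with $j\neq i$.
\end{lemma}

\begin{proof}
If $0<i<r$, then (F5) provides a diamond move.

Let $i=0$. By \eqref{eq:demazure}, the elements $u_1,\ldots,u_r$ lie in $[u_1,u_1*\cc]$. If $u_1*\cc$ skips a letter, parts (b) and (c) of Lemma~\ref{lem:monotone} provide the supporting hyperplane. Otherwise $u_1*\cc=u_1c$ has length $\ell(u_r)+1$, so $(u_1,\ldots,u_r,u_1c)$ is a $c$-chain.

The case $i=r$ follows from the case $i=0$ for $c^{-1}$. Indeed, by (F6), the map $(u_0,\ldots,u_r)\mapsto(w_\circ u_r,\ldots,w_\circ u_0)$ exchanges $c$-chains with $c^{-1}$-chains and preserves shifts, and $w_\circ$ is a symmetry of $\Perm_y$.
\end{proof}

\subsection{Rotating the Coxeter word}\label{sec:height}
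We study $f$ through a vector-valued version of it. For $a\in V$ and $w\in W$, let
\[
L_\xi(a)=\sum_{s\in S}\xi(s)\langle a,\omega_s\rangle\alpha_s,\qquad
N(a)=\sum_{\beta\in\Phi^+}\max(0,-\langle a,\beta\rangle)\,\beta,\qquad
\phi_\xi(w)=(L_\xi+N)(w^{-1}y).
\]
Then $L_\xi$ is the linear map that scales each $\alpha_s$ by $\xi(s)$, and $f(w)=\langle\phi_\xi(w),y\rangle$.

Let $\cc'=(s_2,\ldots,s_r,s_1)$, and let $\xi'$ be obtained from $\xi$ by adding $2$ to the value at $s_1$. Then $\xi'$ is adapted to $\cc'$. Repeating this rotation $r$ times takes $(\cc,\xi)$ to $(\cc,\xi+2)$.

\begin{lemma}\label{lem:rotate}
Let $s=s_1$ and $w\in W$.
\begin{enumerate}
\item[(a)] We have $\phi_{\xi'}(w)=\phi_\xi(w)+2\langle y,w\omega_s\rangle\alpha_s$.
\item[(b)] If $w<ws$, then $\phi_{\xi'}(ws)=s\,\phi_\xi(w)$.
\item[(c)] If $w\in W_c^+$, then $c\,\phi_\xi(wc)=\phi_\xi(w)-2w^{-1}y$.
\end{enumerate}
\end{lemma}

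\begin{proof}
Part (a) is immediate. For (b), put $a=w^{-1}y$, so that $\langle a,\alpha_s\rangle>0$ by (F3). It suffices to add the two identities
\[N(sa)=sN(a)+\langle a,\alpha_s\rangle\alpha_s,\qquad L_{\xi'}(sa)=sL_\xi(a)-\langle a,\alpha_s\rangle\alpha_s.\]
The first follows from (F1), the extra term coming from $\beta=\alpha_s$. The second is linear in $a$, so we check it on simple roots. At $\alpha_s$, both sides equal $-(\xi(s)+2)\alpha_s$. At $\alpha_p$ with $p\in S\setminus\{s\}$, the two sides are
\[\xi(p)\alpha_p-(\xi(s)+2)\langle\alpha_p,\alpha_s\rangle\alpha_s\qquad\text{and}\qquad\xi(p)\alpha_p-(\xi(p)+1)\langle\alpha_p,\alpha_s\rangle\alpha_s.\]
These agree because either $\langle\alpha_p,\alpha_s\rangle=0$ or $\xi(p)=\xi(s)+1$.

For (c), apply (b) at each step of $w<ws_1<ws_1s_2<\cdots<wc$. This gives
\[c^{-1}\phi_\xi(w)=\phi_{\xi+2}(wc)=\phi_\xi(wc)+2c^{-1}w^{-1}y.\qedhere\]
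\end{proof}

By \eqref{eq:demazure}, the next lemma applies to every cover relation in an interval $[u,uc]$ with $u\in W_c^+$.

\begin{lemma}\label{lem:parallel}
If $x\lessdot z\leq x*\cc$ and $t=x^{-1}z$, then $\phi_\xi(z)-\phi_\xi(x)\in\RR\beta_t$.
\end{lemma}

\begin{proof}
Since $x\neq w_\circ$, there is a least $k$ with $x<xs_k$. We treat all adapted pairs $(\cc,\xi)$ at once, by downward induction on $\ell(x)$ and, for fixed $x$, by induction on $k$. Let $s=s_1$. By (F4),
\begin{equation}\label{eq:step}
x*s\ \leq\ z*s\ \leq\ (x*\cc)*s\ =\ (x*s)*\cc'.
\end{equation}

\medskip
\noindent\textbf{Case 1.} Suppose $k>1$. Then $x*s=x$, so $z\omega_s=x\omega_s$ by Lemma~\ref{lem:monotone}(b). By Lemma~\ref{lem:rotate}(a), replacing $\xi$ with $\xi'$ does not change $\phi_\xi(z)-\phi_\xi(x)$. We have $z\leq x*\cc'$ by \eqref{eq:step}, and passing to $\cc'$ lowers $k$ by one. So induction applies.

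\medskip
\noindent\textbf{Case 2.} Suppose $k=1$ and $t=s$. Modulo $\RR\alpha_s$, parts (a) and (b) of Lemma~\ref{lem:rotate} give $\phi_\xi(xs)\equiv\phi_{\xi'}(xs)=s\,\phi_\xi(x)\equiv\phi_\xi(x)$.

\medskip
\noindent\textbf{Case 3.} Suppose $k=1$ and $t\neq s$. The elements $x*s=xs$ and $z$ are distinct and have equal length, so \eqref{eq:step} rules out $z*s=z$. Thus $z<zs$, and \eqref{eq:step} reads $xs\lessdot zs\leq(xs)*\cc'$. By Lemma~\ref{lem:rotate}(b) and induction,
\[s\big(\phi_\xi(z)-\phi_\xi(x)\big)=\phi_{\xi'}(zs)-\phi_{\xi'}(xs)\in\RR\beta_{sts}=\RR\,s\beta_t.\qedhere\]
\end{proof}

\subsection{A regular triangulation in every type}\label{sec:regular}
For a function $F\colon W\to\RR$ and a $c$-chain $\sigma$, let $F_\sigma$ be the affine function with $F_\sigma(wy)=F(w)$ for all $w\in\sigma$. For $z\in W$, put
\[D_\sigma F(z)=F(z)-F_\sigma(zy).\]
This quantity is linear in $F$, and it vanishes if $F(w)$ is an affine function of $wy$.

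\begin{lemma}\label{lem:bend}
Let $\sigma$ and $\sigma'$ be neighbors, and let $z$ be the element of $\sigma'$ that is not in $\sigma$.
\begin{enumerate}
\item[(a)] If they are related by a shift, then $D_\sigma f(z)>0$.
\item[(b)] If they are related by a diamond move, then $D_\sigma f(z)=0$ and $D_\sigma(-\tau^2)(z)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_\sigma=\langle\lambda,\cdot\rangle+b$ and set $\psi(w)=\phi_\xi(w)-w^{-1}\lambda$, so that $D_\sigma f(w)=\langle\psi(w),y\rangle-b$. Let $x\lessdot xt$ be any cover in the Bruhat interval between the ends of $\sigma$. By Lemma~\ref{lem:parallel},
\begin{equation}\label{eq:psi}
\psi(xt)-\psi(x)=\phi_\xi(xt)-\phi_\xi(x)+(1-t)x^{-1}\lambda\in\RR\beta_t.
\end{equation}
If $x$ and $xt$ both belong to $\sigma$, then $D_\sigma f$ vanishes at both, so this vector is orthogonal to $y$. It is then zero, since $\langle\beta_t,y\rangle>0$. Hence $\psi$ takes a single value $\psi_0$ on $\sigma$, and
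\[D_\sigma f(z)=\langle\psi(z)-\psi_0,\,y\rangle.\]

(a) Let the two chains be $(u_0,\ldots,u_r)$ and $(u_1,\ldots,u_{r+1})$. Lemma~\ref{lem:rotate}(c) gives $c\,\psi(wc)=\psi(w)-2w^{-1}y$ for $w\in W_c^+$. Subtracting the case $w=u_0$ from the case $w=u_1$ yields
\[c\big(\psi(u_{r+1})-\psi(u_r)\big)+\big(\psi(u_0)-\psi(u_1)\big)=2\big(u_0^{-1}y-u_1^{-1}y\big).\]
If $z=u_0$, the first term on the left vanishes, and $D_\sigma f(z)=2(\tau(u_0)-\tau(u_1))$. If $z=u_{r+1}$, the second term vanishes, and applying $c^{-1}$ gives $D_\sigma f(z)=2(\tau(u_r)-\tau(u_{r+1}))$. Both numbers are positive by Lemma~\ref{lem:monotone}(a).

(b) Let the move replace $v\lessdot x\lessdot w$ with $v\lessdot z\lessdot w$. Apply \eqref{eq:psi} to the two new covers. It shows that $\psi(z)-\psi_0$ is a multiple of the root of $v^{-1}z$ and also of the root of $z^{-1}w$. These reflections are distinct, so $\psi(z)=\psi_0$ and $D_\sigma f(z)=0$.

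Next, the function $G=(\tau(v)-\tau)(\tau-\tau(w))$ differs from $-\tau^2$ by an affine function of the vertex. It vanishes at $v$ and $w$, and it is positive at $x$ and $z$ by Lemma~\ref{lem:monotone}(a). Thus $G_\sigma$ vanishes on the segment from $vy$ to $wy$ and is positive at $xy$. By Lemma~\ref{lem:cross}, it is negative at $zy$. Therefore $D_\sigma(-\tau^2)(z)=G(z)-G_\sigma(zy)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\SBDW_y(W,c)$ consists of $r$-simplices by Lemma~\ref{lem:simplex}. It is nonempty because $(e,s_1,s_1s_2,\ldots,c)$ is a $c$-chain. Let $h=f-\epsilon\tau^2$, viewed as a function on the vertices $wy$. There are finitely many pairs of neighbors, so Lemma~\ref{lem:bend} shows that for all sufficiently small $\epsilon>0$, we have $h_{\sigma'}(uy)<h(u)$ whenever $\sigma$ and $\sigma'$ are neighbors and $u\in\sigma\setminus\sigma'$. Together with Lemma~\ref{lem:neighbors}, this is the hypothesis of Proposition~\ref{prop:local}.
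\end{proof}

\section{Bruhat Interval Polytopes}\label{sec:BIP}

We close by setting $\epsilon=0$. The \emph{regular subdivision} of $\Perm_y$ induced by $f$ has as its cells the $r$-dimensional polytopes $\conv\{wy:A(wy)=f(w)\}$, where $A$ is affine and $A(wy)\leq f(w)$ for all $w\in W$.

\begin{corollary}\label{cor:BIP}
For every $W$, $c$, and $y$, the cells of the regular subdivision induced by $f$ are the polytopes $\conv([u,uc]y)$ with $u\in W_c^+$.
\end{corollary}

\begin{proof}
Letting $\epsilon\to0$ in Theorem~\ref{thm:main} gives $f_\sigma(wy)\leq f(w)$ for all $\sigma$ and $w$. So $\nabla_\sigma$ lies in the cell given by $f_\sigma$, and the cell given by $A$ is triangulated by the simplices with $f_\sigma=A$. It remains to show that $f_\sigma=f_{\sigma'}$ if and only if $\sigma$ and $\sigma'$ have the same first entry.

Bruhat intervals are shellable \cite[Theorem~2.7.5]{BB}, so any two maximal chains of $[u,uc]$ are connected by diamond moves. These preserve $f_\sigma$ by Lemma~\ref{lem:bend}(b). Conversely, a cell is convex, so the simplices in it are connected through shared facets. In a triangulation, a facet lies in at most two simplices, so by Lemma~\ref{lem:neighbors} these adjacencies are between neighbors. None is a shift, by Lemma~\ref{lem:bend}(a). So they are diamond moves, which preserve the first entry.
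\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP} I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev. Coxeter functors and Gabriel's theorem. \emph{Russian Math. Surveys}, 28(2):17--32, 1973.

\bibitem{Bessis} D. Bessis. The dual braid monoid. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 36(5):647--683, 2003.

\bibitem{BB} A. Bj\"orner and F. Brenti. \emph{Combinatorics of Coxeter groups}. Springer, 2005.

\bibitem{BDS} T. Blanton, J.~A. De Loera, and M. Sherman-Bennett. Persistent subdivisions of Coxeter permutahedra. arXiv:2606.28680, 2026.

\bibitem{BDW} T. Brady, E. Delucchi, and C. Watt. Triangulating the permutahedron. arXiv:2607.07567, 2026.

\bibitem{BW} T. Brady and C. Watt. $K(\pi,1)$'s for Artin groups of finite type. \emph{Geom. Dedicata}, 94:225--250, 2002.

\bibitem{Carter} R.~W. Carter. Conjugacy classes in the Weyl group. \emph{Compositio Math.}, 25(1):1--59, 1972.

\bibitem{Casbi} E. Casbi. Equivariant multiplicities of simply-laced type flag minors. \emph{Represent. Theory}, 25:1049--1092, 2021.

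\bibitem{CQZ} W. Chang, Y. Qiu, and X. Zhang. Geometric model for module categories of Dynkin quivers via hearts of total stability conditions. \emph{J. Algebra}, 638:57--89, 2024.

\bibitem{DSW} C. Defant, M. Sherman-Bennett, and N. Williams. Permutahedron triangulations via total linear stability and the dual braid group. arXiv:2509.11497, 2025.

\bibitem{DRS} J.~A. De Loera, J. Rambau, and F. Santos. \emph{Triangulations: Structures for algorithms and applications}. Springer, 2010.

\bibitem{Dyer} M. Dyer. On the ``Bruhat graph'' of a Coxeter system. \emph{Compositio Math.}, 78(2):185--191, 1991.

\bibitem{Edelsbrunner} H. Edelsbrunner. An acyclicity theorem for cell complexes in $d$ dimensions. \emph{Combinatorica}, 10(3):251--260, 1990.

\bibitem{HL} D. Hernandez and B. Leclerc. Quantum Grothendieck rings and derived Hall algebras. \emph{J. Reine Angew. Math.}, 701:77--126, 2015.

\bibitem{Humphreys} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

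\bibitem{KSS} A. Knutson, M. Sanchez, and M. Sherman-Bennett. Permutahedra, Lusztig varieties, degenerations, and subdivisions. arXiv:2607.02701, 2026.

\bibitem{Reading} N. Reading. Clusters, Coxeter-sortable elements and noncrossing partitions. \emph{Trans. Amer. Math. Soc.}, 359(12):5931--5958, 2007.

\bibitem{Salvetti} M. Salvetti. The homotopy type of Artin groups. \emph{Math. Res. Lett.}, 1(5):565--577, 1994.

\end{thebibliography}

\end{document}
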